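\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ird}{\int_{\R^2}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The planar Schr\"odinger--Maxwell system]{A short proof of existence and multiplicity for the planar Schr\"odinger--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J50, 35Q40}
\keywords{Schr\"odinger--Maxwell system; logarithmic kernel; coercivity}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Azzollini and Pimenta on radial solutions of a strongly coupled planar Schr\"odinger--Maxwell system. The Cauchy--Schwarz inequality bounds the logarithmic term by a weighted $L^4$ norm, and a pointwise inequality controls this norm by the local part of the energy.

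The estimates need no symmetry. They also yield a global minimizer, whose existence was left open, and multiple nonradial solutions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the system
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{l}
-\Delta u+(1+|x|^\alpha)u-q\phi u+|u|^{p-2}u=0\quad\hbox{in }\R^2,\\
\Delta\phi=u^2\quad\hbox{in }\R^2,
\end{array}\right.
\end{equation}
where $q>0$ and, throughout,
\[
p>4,\qquad \alpha>\tilde p:=\frac{2p-4}{p-4}.
\]
It describes standing waves of a trapped charged particle under the action of its own electrostatic field.

In three dimensions, systems of this type go back to Benci and Fortunato \cite{BF}. Ruiz \cite{Ruiz} showed how solvability can depend on the size of the coupling, and Ambrosetti and Ruiz \cite{ARu} found multiple solutions at both positive and negative energy. In the plane the Newtonian kernel is logarithmic. The usual variational setting, due to Stubbe \cite{St} and Cingolani and Weth \cite{CW}, splits it into a growing part and a singular part, which are estimated separately.

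System \eqref{P} was introduced by Azzollini \cite{A}, who treated the complementary range of exponents. In our range, Azzollini and Pimenta \cite{AP} proved that there is no nontrivial solution for small $q$. Their main result is the following.

\begin{theorem}[{\cite[Theorem 3.5]{AP}}]\label{th:AP}
There is $\tilde q>0$ such that, for $q\ge\tilde q$, the energy of \eqref{P} restricted to radial functions has a minimizer at a negative level and a mountain pass critical point, and both solve \eqref{P}. Moreover, for each $n\ge1$ there is $q_n$ such that, for $q\ge q_n$, system \eqref{P} has at least $n$ pairs of radial solutions of negative energy and $n$ pairs of positive energy.
\end{theorem}

In \cite{AP} the sequence $(q_n)$ is called nonincreasing. We read this as a misprint for nondecreasing, since the thresholds constructed there necessarily tend to infinity (Remark \ref{re:qn}).

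The work in \cite{AP} lies in bounding the energy from below and in verifying the Palais--Smale condition. Following \cite{Ruiz}, both are obtained by contradiction: a weighted Strauss lemma is played against the singular part of the kernel, on the set where $|u|$ lies in a certain interval. Radial symmetry is essential to that argument, and \cite[Remark 3.6]{AP} asks whether the energy is bounded below and has a minimizer without it.

Our proof rests on the observation that, after division by suitable weights, the whole logarithmic kernel is square integrable on $\R^2\times\R^2$. The nonlocal term is therefore a continuous quartic form on a weighted $L^4$ space. One pointwise inequality then gives both the compact embedding into that space and the coercivity of the energy. We need no decomposition of the nonlocal energy, no Hardy--Littlewood--Sobolev inequality, no radial lemma and no argument by contradiction. As a by-product, the question just mentioned has a positive answer.

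Several ingredients are borrowed. Interpolating between the trapping term and the $L^p$ term is the idea of \cite[Lemma 2.1]{AP}; in fact that lemma, with its parameter $\beta$ slightly larger than $\tilde p$, could also be used to obtain coercivity. For Riesz kernels, a compact weighted embedding was combined with a weighted convolution inequality by Van Schaftingen and Xia \cite{VX}. The last step, by dilations and the abstract theorems of \cite{AR}, follows \cite{ARu,AP}, except that one sphere serves for both signs of the energy. No result of \cite{AP} is used.

Section \ref{sec:frame} contains the setting and the two estimates. In Section \ref{sec:main} we recover the nonexistence result, prove Theorem \ref{th:AP}, and then drop the radial constraint.

\section{Variational framework and two estimates}\label{sec:frame}

Write $w(x)=1+|x|^\alpha$, and let $\|\cdot\|_r$ be the norm of $L^r(\R^2)$. We work in the Hilbert space
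\[
X=\Big\{u\in H^1(\R^2):\ird wu^2\,dx<\infty\Big\},\qquad \|u\|^2=\ird(|\nabla u|^2+wu^2)\,dx,
\]
which embeds continuously in $L^p(\R^2)$. Set
\[
\phi_u(x)=\frac1{2\pi}\ird\log|x-y|\,u^2(y)\,dy,\qquad V_0(u)=\ird\phi_uu^2\,dx .
\]
As in \cite{AP}, a solution of \eqref{P} is a function $u\in X$ solving the first equation weakly with $\phi=\phi_u$, and the energy is
\[
I_q(u)=\frac12\|u\|^2+\frac1p\|u\|_p^p-\frac q4V_0(u).
\]

Let $\theta=\frac{p-4}{p-2}\in(0,1)$, so that $4=2\theta+p(1-\theta)$. The assumption $\alpha>\tilde p$ says exactly that $2/\alpha<\theta$. We can therefore fix $\sigma$ with
\[
\frac2\alpha<\sigma<\theta,
\]
and define
\[
Y=L^4(\R^2,w^\sigma dx),\qquad \|u\|_Y^4=\ird w^\sigma u^4\,dx.
\]
The lower bound on $\sigma$ gives the first lemma, and the upper bound gives the second.

\begin{lemma}\label{le:kernel}
There is $\kappa>0$ such that $|V_0(u)|\le\kappa\|u\|_Y^4$ for all $u\in Y$. Moreover $V_0\in C^1(Y)$, with $\langle V_0'(u),v\rangle=4\ird\phi_uuv\,dx$.
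\end{lemma}

\begin{proof}
Define $\kappa>0$ by
\[
\kappa^2=\frac1{4\pi^2}\ird\ird\frac{\log^2|x-y|}{w(x)^\sigma w(y)^\sigma}\,dx\,dy .
\]
Since $\alpha\sigma>2$, both $w^{-\sigma}$ and $w^{-\sigma}\log^2(1+|x|)$ are integrable. The region $|x-y|<1$ contributes a finite amount, because $w\ge1$ and $\log^2|z|$ is locally integrable. So does its complement, where $0\le\log|x-y|\le\log(1+|x|)+\log(1+|y|)$. Thus $\kappa<\infty$.

The Cauchy--Schwarz inequality, first on $\R^2\times\R^2$ and then on $\R^2$, gives
\begin{align*}
\frac1{2\pi}\ird\ird\big|\log|x-y|\,(u_1u_2)(x)\,(u_3u_4)(y)\big|\,dx\,dy
&\le\kappa\,\|w^{\sigma/2}u_1u_2\|_2\,\|w^{\sigma/2}u_3u_4\|_2\\
&\le\kappa\prod_{i=1}^4\|u_i\|_Y .
\end{align*}
Hence $V_0$ is the restriction to the diagonal of a bounded four-linear form on $Y$, and all the assertions follow.
\end{proof}

\begin{lemma}\label{le:weight}
For every $\eps>0$ there are a ball $B\subset\R^2$ and $C>0$ such that
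\begin{equation}\label{eq:eps}
\|u\|_Y^4\le\eps\big(\|u\|^2+\|u\|_p^p\big)+C\int_Bu^4\,dx\qquad\hbox{for all }u\in X.
\end{equation}
In particular, $X$ embeds compactly in $Y$.
\end{lemma}

\begin{proof}
By the choice of $\theta$,
\begin{equation}\label{eq:point}
w^\theta u^4=(wu^2)^\theta(|u|^p)^{1-\theta}\le wu^2+|u|^p .
\end{equation}
Since $\sigma<\theta$, we have $w^\sigma\le\eps w^\theta$ outside some ball $B$, while $w^\sigma$ is bounded on $B$. This proves \eqref{eq:eps}, and hence that the embedding is continuous.

If $u_n\rightharpoonup0$ in $X$, then $u_n\to0$ in $L^4(B)$ by Rellich's theorem. So \eqref{eq:eps} gives $\limsup_n\|u_n\|_Y^4\le\eps\sup_n(\|u_n\|^2+\|u_n\|_p^p)$ for every $\eps>0$, and $u_n\to0$ in $Y$.
\end{proof}

It follows that $I_q\in C^1(X)$ and that its critical points are the solutions of \eqref{P}. The equation $\Delta\phi_u=u^2$ holds in distributions by Fubini's theorem, which applies by the four-linear bound above.

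We also recall the classical results of Ambrosetti and Rabinowitz that were used in \cite{AP}. Part (a) is the mountain pass theorem. Part (b) is \cite[Theorem 2.23 and Corollary 2.24]{AR}, with a sphere as the compact set in their condition $(I_7)$.

\begin{theorem}[\cite{AR}]\label{th:AR}
Let $H$ be an infinite-dimensional real Hilbert space, and let $J\in C^1(H)$ satisfy the Palais--Smale condition. Suppose that $J(0)=0$ and that, for some $a,\rho>0$, we have $J(u)\ge a\|u\|^2$ whenever $\|u\|\le\rho$.
\begin{itemize}
\item[(a)] If $J(e)<0$, then $\inf_\gamma\max_{t\in[0,1]}J(\gamma(t))$, taken over the paths in $H$ from $0$ to $e$, is a positive critical value of $J$.
\item[(b)] If $J$ is even, bounded below, and negative on the unit sphere of an $n$-dimensional subspace, then $J$ has at least $n$ pairs of critical points at negative levels and $n$ pairs at positive levels.
\end{itemize}
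\end{theorem}

\section{Existence and nonexistence results for \texorpdfstring{\eqref{P}}{(P)}}\label{sec:main}

\subsection{Nonexistence for weak coupling}

The estimates above give \cite[Theorem 3.1]{AP} at once.

\begin{theorem}
If $0<q<1/\kappa$, then \eqref{P} has only the trivial solution.
\end{theorem}

\begin{proof}
For a solution $u$, Lemma \ref{le:kernel} and \eqref{eq:point} give
\[
\|u\|^2+\|u\|_p^p=qV_0(u)\le q\kappa\|u\|_Y^4\le q\kappa\big(\|u\|^2+\|u\|_p^p\big).\qedhere
\]
\end{proof}

\subsection{Existence of radial solutions}\label{sec:rad}

Let $X_r$ be the space of radial functions in $X$. We use only two facts about it.
\begin{itemize}
\item[(X1)] It is a closed infinite-dimensional subspace of $X$, invariant under dilations.
\item[(X2)] It is the fixed space of a group of linear isometries of $X$ that preserve $I_q$.
\end{itemize}
By (X2), the gradient of $I_q$ at a point of $X_r$ belongs to $X_r$. So the critical points of $I_q|_{X_r}$ solve \eqref{P}; this is Palais' principle of symmetric criticality \cite{Pa}.

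\begin{lemma}\label{le:coercive}
For every $q>0$ there is $C_q>0$ such that $I_q(u)\ge\frac14\|u\|^2-C_q$ for all $u\in X$. Moreover, $I_q|_{X_r}$ satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:kernel}, then \eqref{eq:eps} with $\eps=2/(pq\kappa)$, and then H\"older's inequality on $B$. Since $p>4$, we get
\[
I_q(u)\ge\frac14\|u\|^2+\frac1{2p}\|u\|_p^p-C\|u\|_p^4\ge\frac14\|u\|^2-C_q .
\]

A Palais--Smale sequence $(u_n)$ is therefore bounded. Along a subsequence, $u_n\rightharpoonup u$ in $X_r$, and $u_n\to u$ in $Y$ by Lemma \ref{le:weight}. As $s\mapsto|s|^{p-2}s$ is increasing,
\[
\|u_n-u\|^2\le\langle I_q'(u_n)-I_q'(u),u_n-u\rangle+\frac q4\langle V_0'(u_n)-V_0'(u),u_n-u\rangle .
\]
The first term on the right tends to zero because $(I_q|_{X_r})'(u_n)\to0$ and $u_n\rightharpoonup u$. The second tends to zero because $V_0\in C^1(Y)$.
\end{proof}

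We can now prove Theorem \ref{th:AP}. In \cite{AP}, $\tilde q$ is any number such that $\inf_{X_r}I_q<0$ for $q\ge\tilde q$, and the statement below covers every such choice.

\begin{theorem}\label{th:main}
Let $p>4$ and $\alpha>\tilde p$.
\begin{itemize}
\item[(i)] For every $q>0$, $I_q$ attains its infimum on $X_r$. Whenever this infimum is negative, \eqref{P} has in $X_r$ both a minimizer at a negative level and a mountain pass solution at a positive level.
\item[(ii)] There is an increasing sequence $(q_n)_{n\ge1}$ such that, for $q\ge q_n$, system \eqref{P} has in $X_r$ at least $n$ pairs of solutions $\pm u_k$ with $I_q(u_k)<0$ and $n$ pairs $\pm v_k$ with $I_q(v_k)>0$. In particular, $\inf_{X_r}I_q<0$ for $q\ge\tilde q:=q_1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{le:kernel} and \ref{le:weight},
\[
I_q(u)\ge\frac12\|u\|^2-Cq\|u\|^4\ge\frac14\|u\|^2\qquad\hbox{for $\|u\|$ small}.
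\]
Together with Lemma \ref{le:coercive}, this shows that the even functional $I_q|_{X_r}$ is bounded below and satisfies the standing assumptions of Theorem \ref{th:AR}.

(i) The same two lemmas show that $V_0$ is sequentially weakly continuous on $X$. Thus $I_q$ is sequentially weakly lower semicontinuous and coercive, and it has a minimizer $u_0$ on $X_r$. If $I_q(u_0)<0$, apply Theorem \ref{th:AR}(a) with $e=u_0$.

(ii) Take any $n$-dimensional subspace $F\subset X_r$. All norms on $F$ are equivalent, so $|V_0(u)|\le C_F\|u\|_2^4$ on $F$. Fix $t$ with $\log t>2\pi C_F$. A change of variables gives
\[
V_0\big(u(\cdot/t)\big)=t^4\Big(V_0(u)+\frac{\log t}{2\pi}\|u\|_2^4\Big)>0\qquad\hbox{for }u\in F\setminus\{0\}.
\]
Hence $V_0$ has a positive minimum on the unit sphere $S_n$ of the $n$-dimensional space $\{u(\cdot/t):u\in F\}\subset X_r$. The other terms of $I_q$ are bounded on $S_n$ and do not depend on $q$. So there is $q_n>0$, which we may take larger than $q_{n-1}$, such that $I_q<0$ on $S_n$ for all $q\ge q_n$. Theorem \ref{th:AR}(b) completes the proof.
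\end{proof}

\begin{remark}\label{re:qn}
Both here and in \cite{AP}, $q_n$ is chosen so that $\{I_{q_n}<0\}$ contains a compact symmetric set of Krasnoselskii genus at least $n$. Any such sequence tends to infinity.

Indeed, the set $N_q=\{u\in X:I_q(u)<0\}$ grows with $q$, since $V_0>0$ on it. It is bounded in $X$ by Lemma \ref{le:coercive}. On $N_q$ we have $c\|u\|_Y^2\le\|u\|^2<\frac{q\kappa}2\|u\|_Y^4$ for some $c>0$. The closure of $N_q$ in $Y$ is therefore compact and misses the origin, so it has finite genus.

Thus the sequence constructed in \cite{AP} cannot be nonincreasing. Taken literally, that word would assert infinitely many solutions for one fixed $q$, which is proved neither there nor here.
\end{remark}

\subsection{Solutions without the radial constraint}

Following \cite{DW,AP}, let $\tilde X$ be the space of functions in $X$ that are odd in $x_1$ and even in $x_2$. Its nonzero elements are nonradial and change sign.

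\begin{theorem}\label{th:nonrad}
Theorem \ref{th:main} remains true with $X_r$ replaced by $X$ or by $\tilde X$.
\end{theorem}

\begin{proof}
Both spaces satisfy (X1). They satisfy (X2) with the trivial group and with the group generated by $u\mapsto-u(-x_1,x_2)$ and $u\mapsto u(x_1,-x_2)$, respectively. No other property of $X_r$ was used in Section \ref{sec:rad}.
\end{proof}

The case of $X$ shows that $I_q$ has a global minimizer, which is nontrivial for large $q$. This answers the question in \cite[Remark 3.6]{AP}. The case of $\tilde X$ gives any prescribed number of nonradial solutions for all large $q$. It complements \cite[Theorem 3.7]{AP}, where one nonradial solution is found for more general nonlinearities and every $\alpha>0$, but only for a value of $q$ that arises as a Lagrange multiplier.

\end{document}
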